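\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Non-degeneracy of multi-bump solutions]
{A short proof of the non-degeneracy of multi-bump solutions for the Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem
\[
-\Delta u+V(|y|)u=u^p,\quad u>0\ \ \text{in}\ \R^N,\quad u\in H^1(\R^N),
\]
with $p$ subcritical and $V$ tending algebraically to $1$ from above, has solutions with bumps at the vertices of a large regular polygon. Guo, Musso, Peng and Yan proved that these solutions are non-degenerate in their symmetry class. We give a short proof of this theorem by exhibiting two test functions on a sector. The proof needs no assumption on $V'$ and no relation between $p$ and the decay rate of $V$. It also shows that the symmetric Morse index is two.
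\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{eq}
-\Delta u+V(|y|)u=u^p,\quad u>0\ \ \text{in}\ \R^N,\quad u\in H^1(\R^N).
\end{equation}
Here $N\ge2$, $1<p<\frac{N+2}{N-2}$ (any $p>1$ if $N=2$), and $V$ is a positive continuous function on $[0,+\infty)$ which tends to $1$ at infinity.

Let $U$ be the unique positive radial solution in $H^1(\R^N)$ of the limit equation $-\Delta U+U=U^p$ (see \cite{K}), and put $U_x(y)=U(y-x)$. Wei and Yan \cite{WY} solved \eqref{eq} by placing copies of $U$ at the points
\[
x_j=\Bigl(r\cos\frac{2(j-1)\pi}k,\ r\sin\frac{2(j-1)\pi}k,\ 0\Bigr)\in\R^2\times\R^{N-2},\quad j=1,\cdots,k.
\]
Write $W_r=\sum_{j=1}^kU_{x_j}$. Denote by $H_s$ the class of functions which are even in each of $y_2,\cdots,y_N$ and invariant under the rotation of angle $2\pi/k$ in the $(y_1,y_2)$-plane. Their result reads as follows.

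\medskip
\noindent{\bf Theorem~A} (\cite{WY}). {\it Assume that $V(\rho)=1+a\rho^{-\alpha}+O(\rho^{-\alpha-\gamma})$ as $\rho\to+\infty$, with $a>0$, $\alpha>1$ and $\gamma>0$. For every large integer $k$, problem \eqref{eq} admits a solution $u_k=W_{r_k}+\omega_k\in H_s$, where
\[
r_0k\ln k\le r_k\le r_1k\ln k,\qquad \lim_{k\to+\infty}\|\omega_k\|_{H^1(\R^N)}=0,
\]
and the constants $r_1>r_0>0$ do not depend on $k$.}
\medskip

Guo, Musso, Peng and Yan \cite[Theorem~1.1]{GMPY} proved that, for $k$ large, the operator
\[
L_k\xi=-\Delta\xi+V(|y|)\xi-pu_k^{p-1}\xi
\]
is injective on $H_s\cap H^1(\R^N)$. They assumed that, as $\rho\to+\infty$,
\begin{equation}\label{V1}
V(\rho)=1+\frac{a_1}{\rho^\alpha}+\frac{a_2}{\rho^{\alpha+1}}+O\Bigl(\frac1{\rho^{\alpha+2}}\Bigr),\qquad a_1>0,\ a_2\in\R,
\end{equation}
and also that
\begin{equation}\label{V2}
V'(\rho)=-\frac{\alpha a_1}{\rho^{\alpha+1}}-\frac{(\alpha+1)a_2}{\rho^{\alpha+2}}+O\Bigl(\frac1{\rho^{\alpha+3}}\Bigr),
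\qquad \alpha>\max\Bigl(\frac4{p-1},2\Bigr).
\end{equation}
They then used this fact to attach a second ring of bumps to $u_k$ when $N\ge4$, an application which we do not repeat. Related non-degeneracy results can be found in \cite{GMPY0} for the prescribed scalar curvature equation, in \cite{AMW} for sign-changing solutions, and in \cite{GG} for double-tower solutions.

We give a short proof of the theorem of \cite{GMPY}, in which neither condition in \eqref{V2} is needed.

\begin{theorem}\label{main}
Assume \eqref{V1} with $\alpha>1$, and let $u_k$ be as in Theorem~A. If $k$ is large, then the only solution $\xi\in H_s\cap H^1(\R^N)$ of $L_k\xi=0$ is $\xi=0$. Moreover, the Morse index of $u_k$ in $H_s\cap H^1(\R^N)$ is two.
\end{theorem}

The proof in \cite{GMPY} first constructs $u_k$ again in a weighted space, to get a pointwise rate for $\omega_k$. It then decomposes an element of the kernel, with a similar rate for the remainder. Finally it inserts both expansions in a local Pohozaev identity and computes the interaction of neighbouring bumps. The lower bound on $\alpha$ in \eqref{V2} serves to absorb the errors.

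We count negative directions instead. A compactness argument shows that the quadratic form $Q$ of $L_k$ is positive on a subspace of codimension two. So it is enough to find a plane on which $Q$ is negative definite. We work on a sector of opening $\pi/k$, with one face passing through $x_1$ and the other face $\Gamma$ lying halfway between $x_1$ and $x_2$. The plane is spanned by
\[
u_k\qquad\text{and}\qquad \frac{\partial u_k}{\partial y_1}+t\sin\frac\pi k\,\psi,
\]
where $\psi$ is an explicit extension of $u_k|_\Gamma$ and $t>0$ is a constant. These functions are built from the exact solution, so $Q$ can be evaluated by integration by parts. The interaction of the bumps enters through one integral over $\Gamma$, and the same integration by parts determines its size. We need no rate for $\omega_k$, no expansion of $\xi$, and no computation of interaction integrals.

Some ingredients come from earlier work. Testing a Neumann form with derivatives of a solution goes back to Payne \cite{P} and Levine and Weinberger \cite{LW} for eigenvalue inequalities, and to Casten and Holland \cite{CH} and Matano \cite{M} for semilinear equations. Rohleder \cite{R} applies this idea to Schr\"odinger operators on convex polyhedra. In our problem the derivative alone does not give a sign, and this is the reason for adding $\psi$. The compactness argument follows \cite[Lemma~2.1]{WY}. Lemma~\ref{l-id} below is an identity of Pohozaev type, as is \cite[Lemma~3.1]{GMPY}, and the final comparison $r_k^{-\alpha-2}=o(k^{-1}r_k^{-\alpha-1})$ is also the decisive one in \cite{GMPY}.

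Section~2 contains the decay estimate and the compactness argument. In Section~3 we evaluate $Q$ on the test functions and prove Theorem~\ref{main}.

\section{Basic estimates for the solutions}

We write $u=u_k$, $r=r_k$, $V=V(|y|)$ and $\partial_i=\partial/\partial y_i$. The integer $k$ is always large, constants do not depend on $k$, and $o(1)$ refers to $k\to+\infty$. Of the estimates in Theorem~A we keep only
\begin{equation}\label{hyp}
\frac rk\to+\infty,\qquad \sup_{y\in\R^N}\|\omega_k\|_{L^{p+1}(B_1(y))}\to0.
\end{equation}

We recall the classical properties of $U$; see \cite{K,W,AM}. It satisfies $U+|\nabla U|\le Ce^{-|y|}$. The operator $-\Delta+1-pU^{p-1}$ has Morse index one, and its kernel is spanned by $\partial_1U,\cdots,\partial_NU$. Since this operator maps $U$ to $(1-p)U^p$, it follows that
\begin{equation}\label{gap}
\int_{\R^N}\bigl(|\nabla v|^2+v^2\bigr)>p\int_{\R^N}U^{p-1}v^2
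\end{equation}
for every $v\in H^1(\R^N)\setminus\{0\}$ which is $L^2$-orthogonal to $U^p$ and to all the $U^{p-1}\partial_iU$.

Set
\[
s=\sin\frac\pi k,\qquad c=\cos\frac\pi k,\qquad \tau=(c,s,0),\qquad \nu=(-s,c,0),
\]
and
\[
S=\{y:\ y_2>0,\ y\cdot\nu<0\},\qquad \Gamma=\{y:\ y_2>0,\ y\cdot\nu=0\}.
\]
The sector $S$ has two faces. One of them lies in $\{y_2=0\}$ and contains $x_1$. The other is $\Gamma$, with outer normal $\nu$, and
\[
\operatorname{dist}(x_1,\Gamma)=rs\to+\infty.
\]
Functions in $H_s$ are even with respect to both faces, and $2k$ reflected copies of $S$ tile $\R^N$. Hence restriction to $S$ identifies $H_s\cap H^1(\R^N)$ with
\[
H=\bigl\{v\in H^1(S):\ v\ \text{is even in each of}\ y_3,\cdots,y_N\bigr\},
\]
the inverse map being extension by reflections. No boundary condition is imposed in $H$. For $v,w\in H$, let
\[
\langle v,w\rangle=\int_S\bigl(\nabla v\cdot\nabla w+Vvw\bigr),\qquad
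Q(v,w)=\langle v,w\rangle-p\int_Su^{p-1}vw,
\]
and $\|v\|^2=\langle v,v\rangle$. Then $2kQ$ is the bilinear form of $L_k$ on $H_s\cap H^1(\R^N)$, and \eqref{eq} gives
\begin{equation}\label{Qu}
Q(u,v)=(1-p)\langle u,v\rangle=(1-p)\int_Su^pv,\qquad v\in H.
\end{equation}

\begin{lemma}\label{l-decay}
We have $u\in C^1(\R^N)\cap H^2(\R^N)$, and there is $\delta>0$, independent of $k$, such that
\begin{equation}\label{decay}
u(y)+|\nabla u(y)|\le Ce^{-\delta|y-x_1|},\qquad y\in\overline S.
\end{equation}
Moreover, $u(x_1+\cdot)\to U$ locally uniformly.
\end{lemma}

\begin{proof}
Let $d(y)=\min_j|y-x_j|$, so that $d(y)=|y-x_1|$ in $\overline S$. The points $x_j$ are at least $2rs$ apart, and $2rs\to+\infty$. Thus, for each fixed $\kappa>0$,
\begin{equation}\label{sum}
\sum_je^{-2\kappa|y-x_j|}\le e^{-\kappa d(y)}\sum_je^{-\kappa|y-x_j|}\le Ce^{-\kappa d(y)}.
\end{equation}
This gives $W_r\le Ce^{-d/2}$. The same estimate with $x_1$ omitted shows that $W_r(x_1+\cdot)\to U$ locally uniformly.

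We have $-\Delta u\le u^{p-1}u$. By \eqref{hyp}, the coefficient $u^{p-1}$ is bounded in $L^q(B_1(y))$, uniformly in $y$ and $k$, where $q=\frac{p+1}{p-1}>\frac N2$. So the local boundedness theorem for subsolutions \cite[Theorem~4.1]{HL} yields
\[
u(y)\le C\|u\|_{L^{p+1}(B_1(y))}\le Ce^{-d(y)/2}+o(1)
\]
uniformly in $y$. Define $\delta>0$ by $8\delta^2=\inf V$. There is then a fixed $R$ such that $u^{p-1}\le4\delta^2$ in $\{d>R\}$. In this set,
\[
(-\Delta+4\delta^2)u\le0\le(-\Delta+4\delta^2)h,\qquad h=\sum_je^{-2\delta|y-x_j|},
\]
while $u\le Ch$ in $\{d\le R\}$. The maximum principle and \eqref{sum} give $u\le Ch\le Ce^{-\delta d}$ in $\R^N$. Since $|\Delta u|\le Cu$, standard elliptic estimates give the stated regularity and the bound for $\nabla u$. Finally, $u(x_1+\cdot)\to U$ in $L^{p+1}_{loc}$ by \eqref{hyp}, and the gradient bound makes the convergence locally uniform.
\end{proof}

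In particular, by dominated convergence,
\begin{equation}\label{mass}
\int_Su^2\to m:=\frac12\int_{\R^N}U^2,\qquad \|u\|^2=\int_Su^{p+1}\to\frac12\int_{\R^N}U^{p+1}.
\end{equation}

\begin{lemma}\label{l-pos}
For $k$ large, $Q(v,v)>0$ for every $v\in H\setminus\{0\}$ such that
\begin{equation}\label{orth}
\int_SU_{x_1}^p\,v=\int_SU_{x_1}^{p-1}\partial_1U_{x_1}\,v=0.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, along a sequence $k\to+\infty$, there are $v_k\in H$ satisfying \eqref{orth} and
\[
1=\|v_k\|^2\le p\int_Su^{p-1}v_k^2.
\]
Extend $v_k$ by reflections. The half ball $B_{rs}(x_1)\cap\{y_2>0\}$ lies in $S$. So a subsequence of $v_k(x_1+\cdot)$ converges, weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$, to a function $v$ which is even in $y_2,\cdots,y_N$ and satisfies $\int_{\R^N}(|\nabla v|^2+v^2)\le2$.

The $v_k$ are bounded in $L^2(S)$. The weights in \eqref{orth} and the weight $u^{p-1}$ decay exponentially in $S$ away from $x_1$, uniformly in $k$. We can therefore pass to the limit, and find that $p\int_{\R^N}U^{p-1}v^2\ge2$ and that $v$ is orthogonal to $U^p$ and $U^{p-1}\partial_1U$. By parity, $v$ is also orthogonal to $U^{p-1}\partial_iU$ for $i\ge2$. This contradicts \eqref{gap}.
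\end{proof}

\section{Proof of the non-degeneracy}

Put
\[
b=\alpha a_1r^{-\alpha-1},\qquad \varepsilon=r^{-\alpha-2},\qquad \ell(y)=V(r)-b(y_1-r).
\]
Since $rs\to+\infty$, we have
\begin{equation}\label{scales}
\varepsilon=o(sb),\qquad b=o(s).
\end{equation}
We use \eqref{V1} only to compare $V$ with the affine function $\ell$:
\begin{equation}\label{affine}
\bigl|V(|y|)-\ell(y)\bigr|\le C\varepsilon\bigl(1+|y-x_1|\bigr)^{\alpha+2},\qquad y\in\R^N.
\end{equation}
For $|y-x_1|\le r/2$, this is Taylor's formula at $x_1$ for $a_1|y|^{-\alpha}+a_2|y|^{-\alpha-1}$, whose gradient at $x_1$ is $-be_1+O(\varepsilon)$ and whose Hessian in this ball is $O(\varepsilon)$. For $|y-x_1|>r/2$, it follows from $|V-\ell|\le C+b|y-x_1|\le C(|y-x_1|/r)^{\alpha+2}$.

Our test functions are made from the restrictions to $S$ of
\[
z=\partial_1u,\qquad \psi(y)=e^{y\cdot\nu}\,u\bigl(y-(y\cdot\nu)\nu\bigr).
\]
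Both restrictions belong to $H$, and $\psi=u$ on $\Gamma$. Let
\[
E=\int_\Gamma\bigl(|\nabla u|^2+u^2\bigr),\qquad J=\int_\Gamma\bigl(|\nabla u|^2+\ell u^2-u^{p+1}\bigr).
\]
Since $S\subset\{x-\rho\nu:\ x\in\Gamma,\ \rho>0\}$, integration in $\rho$ gives
\begin{equation}\label{ext}
\|\psi\|^2\le CE.
\end{equation}

We integrate by parts by means of the formulas
\begin{equation}\label{ibp}
\int_S\partial_1f=-s\int_\Gamma f,\qquad \int_\Gamma\partial_\tau f=-\int_Af,
\end{equation}
for $f$ decaying at infinity, where $A=\{y_1=y_2=0\}$ is the edge of $S$. If $N=2$, then $\int_Af$ means $f(0)$. Note also that $e_1=c\tau-s\nu$. Thus every $C^1$ function $f\in H_s$ satisfies
\begin{equation}\label{neu}
\partial_\nu f=0,\qquad \partial_1f=c\,\partial_\tau f\qquad\text{on}\ \Gamma.
\end{equation}

\begin{lemma}\label{l-id}
For $\varphi=u$ and for $\varphi=\psi$,
\begin{equation}\label{id}
Q(z,\varphi)=b\int_Su\varphi-sJ+O\bigl(\varepsilon\|\varphi\|\bigr).
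\end{equation}
Moreover,
\begin{equation}\label{Qzz}
Q(z,z)\le C\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
Let $D(v,\varphi)=\int_S(\nabla\partial_1v\cdot\nabla\varphi-\Delta v\,\partial_1\varphi)$. Since $\Delta u=Vu-u^p$, for every $\varphi\in H$ we have
\[
Q(z,\varphi)=D(u,\varphi)+\int_SV\,\partial_1(u\varphi)-\int_S\partial_1(u^p\varphi).
\]
By \eqref{affine}, \eqref{decay} and the Cauchy--Schwarz inequality, replacing $V$ by $\ell$ here costs $O(\varepsilon\|\varphi\|)$. Then \eqref{ibp} and $\partial_1\ell=-b$ give
\begin{equation}\label{gen}
Q(z,\varphi)=D(u,\varphi)+b\int_Su\varphi-s\int_\Gamma(\ell u-u^p)\varphi+O\bigl(\varepsilon\|\varphi\|\bigr).
\end{equation}

We claim that
\begin{equation}\label{D}
D(u,u)=D(u,\psi)=-s\int_\Gamma|\nabla u|^2,\qquad D(u,z)=\frac{sc}2\int_A|\nabla u|^2.
\end{equation}
Fix $k$, and let $v=\eta*u$, where $\eta$ is a radial mollifier. Then $v\in H_s$ is smooth, and all its derivatives decay exponentially. If $\varphi$ is smooth with bounded gradient in $S$, the integrand of $D(v,\varphi)$ is the divergence of
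$(\nabla v\cdot\nabla\varphi)e_1-\partial_1\varphi\,\nabla v$.
As $\nabla v$ is tangent to both faces of $S$, we get
\[
D(v,\varphi)=-s\int_\Gamma\nabla v\cdot\nabla\varphi.
\]
We use this for $\varphi=v$, $\varphi=\eta*\psi$ and $\varphi=\partial_1v$. In the last case, \eqref{neu} and \eqref{ibp} for $f=|\nabla v|^2$ give
\[
D(v,\partial_1v)=-\frac s2\int_\Gamma\partial_1|\nabla v|^2=\frac{sc}2\int_A|\nabla v|^2.
\]
Now let the support of $\eta$ shrink to the origin. Then $v\to u$ in $H^2(S)$ and $\eta*\psi\to\psi$ in $H^1(S)$. The integrals over $\Gamma$ and $A$ converge by dominated convergence, because $u$ and $\psi$ are $C^1$. On $\Gamma$ we have $\nabla u\cdot\nabla\psi=|\nabla u|^2$, since $\psi=u$ there and $\nabla u$ is tangent to $\Gamma$. This proves \eqref{D}, and \eqref{id} follows from \eqref{gen}.

It remains to take $\varphi=z$ in \eqref{gen}. On $\Gamma$ we have $z=c\,\partial_\tau u$ and $\partial_\tau\ell=-bc$. So \eqref{ibp} gives
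\[
\int_Suz=-\frac s2\int_\Gamma u^2,\qquad
\int_\Gamma(\ell u-u^p)z=\frac{bc^2}2\int_\Gamma u^2-c\int_A\Bigl(\frac{\ell u^2}2-\frac{u^{p+1}}{p+1}\Bigr).
\]
Therefore
\[
Q(z,z)=-\frac{sb(1+c^2)}2\int_\Gamma u^2+\frac{sc}2\int_A\Bigl(|\nabla u|^2+\ell u^2-\frac{2u^{p+1}}{p+1}\Bigr)+O\bigl(\varepsilon\|z\|\bigr).
\]
The first term is negative. The second is $O(e^{-\delta r})=O(\varepsilon)$ by \eqref{decay}, since $\ell$ is bounded on $A$ and $\operatorname{dist}(x_1,A)=r$. Lastly, by symmetry and the equality $\int_{\R^N}|\nabla^2u|^2=\int_{\R^N}|\Delta u|^2$, we have $\int_S|\nabla^2u|^2=\int_S|\Delta u|^2\le C$. Hence $\|z\|\le C$, and \eqref{Qzz} follows.
\end{proof}

We now use \eqref{id} twice. The choice $\varphi=u$ determines $J$, and the choice $\varphi=\psi$ then produces the negative term that we need.

\begin{lemma}\label{l-bal}
There is a constant $K>0$ such that
\[
Q(z,u)=o(b),\qquad \|\psi\|^2\le\frac{Kb}s,\qquad Q(z,\psi)=-\bigl(m+o(1)\bigr)b.
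\]
\end{lemma}

\begin{proof}
By \eqref{decay}, $\sup_\Gamma u\le Ce^{-\delta rs}\to0$, so $\int_\Gamma u^{p+1}=o(E)$. Also $\ell\to1$ uniformly in $B_r(x_1)$, while $\int_{\Gamma\setminus B_r(x_1)}|\ell-1|u^2=O(e^{-\delta r})$. Hence
\[
J=\bigl(1+o(1)\bigr)E+O(\varepsilon).
\]
By \eqref{Qu} and \eqref{ibp},
\[
Q(z,u)=\frac{p-1}{p+1}\,s\int_\Gamma u^{p+1}=o(sE).
\]
In view of \eqref{mass} and \eqref{scales}, formula \eqref{id} with $\varphi=u$ now reads
\[
o(sE)=\bigl(m+o(1)\bigr)b-\bigl(1+o(1)\bigr)sE.
\]
Thus both $sE$ and $sJ$ equal $(m+o(1))b$. This gives the first assertion and, by \eqref{ext}, the second. In particular $\|\psi\|\to0$ by \eqref{scales}. So \eqref{id} with $\varphi=\psi$ becomes $Q(z,\psi)=-sJ+o(b)$, which is the third assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\psi=\lambda u+\psi^*$ with $\langle u,\psi^*\rangle=0$. Then $|\lambda|\le\|\psi\|/\|u\|\to0$ and $Q(\psi^*,\psi^*)\le\|\psi^*\|^2\le\|\psi\|^2$. By \eqref{Qu} and Lemma~\ref{l-bal},
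\[
Q(u,\psi^*)=0,\qquad Q(\psi^*,\psi^*)\le\frac{Kb}s,\qquad Q(z,\psi^*)=-\bigl(m+o(1)\bigr)b.
\]
Let $t=m/K$ and $\phi=z+ts\psi^*$. From \eqref{Qzz} and \eqref{scales} we obtain
\[
Q(\phi,\phi)\le C\varepsilon-2t\bigl(m+o(1)\bigr)sb+t^2Ksb=-\Bigl(\frac{m^2}K+o(1)\Bigr)sb.
\]
On the other hand, $Q(u,u)$ tends to a negative constant by \eqref{Qu} and \eqref{mass}, and
\[
Q(u,\phi)^2=Q(u,z)^2=o(b^2)=o(sb).
\]
So $Q(u,u)<0$ and $Q(u,u)Q(\phi,\phi)>Q(u,\phi)^2$ for $k$ large. Hence $u$ and $\phi$ span a plane $P\subset H$ on which $Q$ is negative definite.

By Lemma~\ref{l-pos}, $H$ has no subspace of dimension three on which $Q\le0$, since such a subspace would contain a nonzero function satisfying \eqref{orth}. Therefore the Morse index is two. Suppose now that $L_k\xi=0$ for some nonzero $\xi\in H_s\cap H^1(\R^N)$. Then $Q(\xi,v)=0$ for all $v\in H$. Thus $\xi\notin P$, and $Q\le0$ on the three-dimensional space $P\oplus\R\xi$, which is impossible.
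\end{proof}

\begin{remark}
The way in which $u_k$ is constructed plays no role. The proof applies to every sequence of solutions $W_{r_k}+\omega_k\in H_s$ of \eqref{eq} which satisfies \eqref{hyp}. This includes the solutions obtained in \cite[Section~2]{GMPY}, for which $\omega_k\to0$ uniformly.
\end{remark}

\end{document}
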